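\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title[The Cauchy identity and bicyclic sieving]
{The Cauchy identity and bicyclic sieving for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rhoades' bicyclic sieving theorems for row and
column rotation of $\mathbb{N}$-matrices and $0,1$-matrices with
prescribed row and column sums. The only facts used about symmetric
functions are the definition of the Kostka-Foulkes polynomials and the
two classical Cauchy identities. Both theorems follow from one
substitution of variables. We also obtain a closed formula for the sign
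factor in the $0,1$ case, which corrects one entry in the original table
of its values.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Suppose that a product $C \times C'$ of finite cyclic groups permutes a
finite set $X$, and choose embeddings
$\omega : C \hookrightarrow \mathbb{C}^{\times}$ and
$\omega' : C' \hookrightarrow \mathbb{C}^{\times}$. If $X(q,t)$ is a
polynomial such that every $g = (c,c') \in C \times C'$ has exactly
\begin{equation*}
|X^g| = X(\omega(c), \omega'(c'))
\end{equation*}
fixed points, then $(X, C \times C', X(q,t))$ is said to exhibit the
\emph{bicyclic sieving phenomenon} (biCSP). This notion is due to
Barcelo, Reiner, and Stanton \cite{BRS}, and extends the cyclic sieving
phenomenon of Reiner, Stanton, and White \cite{RSW}. Rhoades \cite{Rh}
established two biCSPs for matrices with given row and column sums,
settling conjectures of Reiner, Stanton, and White. In Section 2 we prove
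both by reading off one coefficient in each Cauchy identity. In Section 3
we compare the argument with earlier work and credit the ideas it uses.

We begin with the polynomials involved. Write $[r] = \{1, \dots, r\}$ and
$x^{\alpha} = x_1^{\alpha_1} \cdots x_r^{\alpha_r}$. Compositions may
have zero parts. For a partition $\mu$ with at most $r$ parts, padded
with zeros to length $r$, the \emph{Hall-Littlewood polynomial} is
\begin{equation}\label{eq:P}
P_{\mu}(x_1, \dots, x_r; q) = \sum_{\alpha} x^{\alpha}
\prod_{(i,j) \,:\, \alpha_i > \alpha_j} \frac{x_i - q x_j}{x_i - x_j},
\end{equation}
where $\alpha \in \mathbb{N}^r$ runs over the distinct rearrangements of
$\mu$ \cite[III (2.2)]{Mac}. For $\lambda \vdash n$, the
\emph{Kostka-Foulkes polynomials} $K_{\lambda,\mu}(q) \in \mathbb{Z}[q]$
are defined by the expansion
\begin{equation}\label{eq:K}
s_{\lambda}(x_1, \dots, x_r) =
\sum_{\mu} K_{\lambda,\mu}(q) P_{\mu}(x_1, \dots, x_r; q)
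\end{equation}
of the Schur polynomial \cite[III.6]{Mac}. Here $r$ is arbitrary, the sum
is over partitions $\mu \vdash n$ with at most $r$ parts, and the
coefficients do not depend on $r$. For a composition $\alpha$ which
rearranges to $\mu$, one puts
$K_{\lambda,\alpha}(q) = K_{\lambda,\mu}(q)$. These polynomials count
tableaux by charge \cite{LS}, but we have no need of that description.

Now fix compositions $\mu = (\mu_1, \dots, \mu_r)$ and
$\nu = (\nu_1, \dots, \nu_m)$ of $n$ having \emph{cyclic symmetries} of
orders $a \mid r$ and $b \mid m$. This means that $\mu_{i+a} = \mu_i$ and
$\nu_{j+b} = \nu_j$ for all $i$ and $j$, with indices read modulo $r$ and
$m$ respectively. The group $\mathbb{Z}_{r/a} \times \mathbb{Z}_{m/b}$
then acts on the $r \times m$ matrices with row sums $\mu$ and column
sums $\nu$: its first generator rotates the rows by $a$ steps, and its
second rotates the columns by $b$ steps. For $n$ odd, put
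$\epsilon_n(q,t) = \delta_n(q,t) = 1$. For $n$ even, put
\begin{equation*}
\epsilon_n(q,t) = (qt)^{n/2}, \qquad
\delta_n(q,t) = \frac{1 + q^{n/2} + t^{n/2} - (qt)^{n/2}}{2}.
\end{equation*}

\begin{thm}[{Rhoades \cite[Theorem 1.3]{Rh}}]\label{thm:N}
If $X$ is the set of $\mathbb{N}$-matrices with row sums $\mu$ and column
sums $\nu$, and
\begin{equation*}
X(q,t) = \epsilon_n(q,t)
\sum_{\lambda \vdash n} K_{\lambda,\mu}(q) K_{\lambda,\nu}(t),
\end{equation*}
then $(X, \mathbb{Z}_{r/a} \times \mathbb{Z}_{m/b}, X(q,t))$ exhibits the
biCSP.
\end{thm}

The case $\nu = (1^n)$, $b = 1$ is the biCSP for words found by Reiner
and White \cite[Theorem 1.2]{Rh}. If also $\mu = (1^n)$ and $a = 1$, we
get the biCSP for permutation matrices from \cite{BRS}. In the second
theorem, $\lambda'$ denotes the partition conjugate to $\lambda$.

\begin{thm}[{Rhoades \cite[Theorem 1.4]{Rh}}]\label{thm:01}
If $Y$ is the set of $0,1$-matrices with row sums $\mu$ and column sums
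$\nu$, and
\begin{equation*}
Y(q,t) = \delta_n(q,t)
\sum_{\lambda \vdash n} K_{\lambda',\mu}(q) K_{\lambda,\nu}(t),
\end{equation*}
then $(Y, \mathbb{Z}_{r/a} \times \mathbb{Z}_{m/b}, Y(q,t))$ exhibits the
biCSP.
\end{thm}

\begin{ex}\label{ex:four}
Take $\mu = (2,2)$, $\nu = (1,1,1,1)$, and $a = b = 1$. Then $X = Y$
consists of six matrices, and
\begin{align*}
X(q,t) &= (qt)^2 \big[ q^2 t^6 + q(t^3 + t^4 + t^5) + t^2 + t^4 \big], \\
Y(q,t) &= \delta_4(q,t) \big[ q^2 + q(t + t^2 + t^3) + t^2 + t^4 \big].
\end{align*}
We have $\delta_4(-1,i) = 1$ and $X(-1,i) = Y(-1,i) = 2$. The two
matrices fixed by swapping the rows while rotating the columns one step
are
\begin{equation*}
\begin{pmatrix} 1&0&1&0 \\ 0&1&0&1 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} 0&1&0&1 \\ 1&0&1&0 \end{pmatrix}.
\end{equation*}
\end{ex}

\begin{rmk}
In \cite{Rh} the factor $\delta_n$ is specified by a five-line table of
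its values at roots of unity of orders $k$ and $\ell$ dividing $n$. Our
formula agrees with every line but the fourth, in which $k$ and $\ell$
are even and exactly one of $n/k$, $n/\ell$ is even. There the arXiv
version of \cite{Rh} has $-1$ and we have $+1$. Example~\ref{ex:four},
with $k = 2$ and $\ell = n = 4$, shows that $+1$ is the correct value.
The entry appears to be a misprint, since the signs found during the
proof in \cite{Rh} also multiply to $+1$.
\end{rmk}

\section{Proofs of Theorems \ref{thm:N} and \ref{thm:01}}

We will use the Cauchy identities \cite[I (4.3), (4.3$'$)]{Mac}
\begin{equation}\label{eq:Cauchy}
\begin{aligned}
\sum_{\lambda} s_{\lambda}(x) s_{\lambda}(y)
  &= \prod_{i,j} (1 - x_i y_j)^{-1}, \\
\sum_{\lambda} s_{\lambda'}(x) s_{\lambda}(y)
  &= \prod_{i,j} (1 + x_i y_j),
\end{aligned}
\end{equation}
where $x = (x_1, \dots, x_r)$ and $y = (y_1, \dots, y_m)$. The plan is to
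take for $x$ and $y$ generic eigenvectors of the row and column
rotations. At such a point, each product in \eqref{eq:P} equals $0$ or
$1$ when $q$ is the eigenvalue. Given a permutation $\sigma$ of $[r]$,
call $\alpha \in \mathbb{N}^r$ \emph{$\sigma$-invariant} if
$\alpha_{\sigma(j)} = \alpha_j$ for all $j$.

\begin{lem}\label{lem:key}
Let $\zeta \in \mathbb{C}$, and let $x_1, \dots, x_r$ be distinct
elements of a field containing $\mathbb{C}$ such that
$x_{\sigma(j)} = \zeta x_j$ for all $j$. Then for $\lambda \vdash n$,
\begin{equation*}
s_{\lambda}(x_1, \dots, x_r) =
\sum_{\alpha} K_{\lambda,\alpha}(\zeta) \, x^{\alpha},
\end{equation*}
summed over the $\sigma$-invariant compositions $\alpha \in \mathbb{N}^r$
of $n$.
\end{lem}

\begin{proof}
Since the $x_i$ are distinct, we may evaluate \eqref{eq:P} and
\eqref{eq:K} at $x$ with $q = \zeta$. This gives
\begin{equation*}
s_{\lambda}(x_1, \dots, x_r) =
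\sum_{\alpha} K_{\lambda,\alpha}(\zeta) \, x^{\alpha}
\prod_{(i,j) \,:\, \alpha_i > \alpha_j}
\frac{x_i - x_{\sigma(j)}}{x_i - x_j},
\end{equation*}
summed over all compositions $\alpha \in \mathbb{N}^r$ of $n$. If
$\alpha$ is not $\sigma$-invariant, then $\alpha_{\sigma(j)} > \alpha_j$
for some $j$, because the differences $\alpha_{\sigma(j)} - \alpha_j$ add
up to zero. The factor indexed by $(\sigma(j), j)$ then vanishes. If
$\alpha$ is $\sigma$-invariant, then $(i,j) \mapsto (i,\sigma(j))$
permutes the pairs indexing the product. The numerators are then a
rearrangement of the denominators, and the product is $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:01}]
Fix $g = (c,c') \in \mathbb{Z}_{r/a} \times \mathbb{Z}_{m/b}$, and let
$\sigma$ and $\tau$ be the rotations it induces on $[r]$ and $[m]$. Let
$k$ and $\ell$ be the orders of $\zeta = \omega(c)$ and
$\xi = \omega'(c')$. All cycles of $\sigma$ have length $k$ and all
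cycles of $\tau$ have length $\ell$, so all orbits of $g$ on the set
$[r] \times [m]$ of matrix positions have size
$L = \operatorname{lcm}(k,\ell)$. As $\mu$ is $\sigma$-invariant and
$\nu$ is $\tau$-invariant, $n$ is divisible by $k$ and $\ell$, hence by
$L$. For $d \mid n$, write $\eta_d = (-1)^{(d-1)n/d}$.

Take one indeterminate for each cycle of $\sigma$ and one for each cycle
of $\tau$. Let $u_i$ be the indeterminate of the cycle of $\sigma$
containing $i$, and $v_j$ that of the cycle of $\tau$ containing $j$.
Choose a representative $i$ of each cycle of $\sigma$ and a
representative $j$ of each cycle of $\tau$, and set
\begin{equation*}
x_{\sigma^e(i)} = \zeta^e u_i \quad (0 \leq e < k), \qquad
y_{\tau^f(j)} = \xi^f v_j \quad (0 \leq f < \ell).
\end{equation*}
Lemma~\ref{lem:key} applies to $(x,\sigma,\zeta)$ and to $(y,\tau,\xi)$.
We substitute these values in \eqref{eq:Cauchy} and compare coefficients
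of $u^{\mu} v^{\nu}$.

Consider first the left-hand sides, where only $\lambda \vdash n$ can
contribute. The product of all $k$-th roots of unity is $(-1)^{k-1}$, so
$x^{\alpha} = \eta_k u^{\alpha}$ for every $\sigma$-invariant composition
$\alpha$ of $n$. Distinct $\sigma$-invariant compositions give distinct
monomials $u^{\alpha}$. The analogous statements hold for $y$. By
Lemma~\ref{lem:key}, the two coefficients are
\begin{equation}\label{eq:left}
\eta_k \eta_{\ell} \sum_{\lambda \vdash n}
K_{\lambda,\mu}(\zeta) K_{\lambda,\nu}(\xi)
\quad \text{and} \quad
\eta_k \eta_{\ell} \sum_{\lambda \vdash n}
K_{\lambda',\mu}(\zeta) K_{\lambda,\nu}(\xi).
\end{equation}

For the right-hand sides, give each $g$-orbit
$O \subseteq [r] \times [m]$ the weight
$w_O = \prod_{(i,j) \in O} u_i v_j$. Let $I$ be a cycle of $\sigma$ and
$J$ a cycle of $\tau$. On $I \times J$ the product $u_i v_j$ has a
constant value $w$, so $I \times J$ splits into $k\ell/L$ orbits, each of
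weight $w^L$. Multiplication maps
$\langle \zeta \rangle \times \langle \xi \rangle$ homomorphically onto
the group of $L$-th roots of unity. Thus, as $(i,j)$ runs over
$I \times J$, the ratio $x_i y_j / w$ runs $k\ell/L$ times over that
group. For $z = \pm 1$ it follows that
\begin{equation*}
\prod_{(i,j) \in I \times J} (1 - z x_i y_j)
= (1 - z^L w^L)^{k\ell/L}
= \prod_{O \subseteq I \times J} (1 - z^L w_O).
\end{equation*}
The right-hand sides of \eqref{eq:Cauchy} therefore become
\begin{equation*}
\prod_O (1 - w_O)^{-1}
\quad \text{and} \quad
\prod_O \big( 1 + (-1)^{L-1} w_O \big).
\end{equation*}
A matrix $A$ fixed by $g$ is a choice of one entry $A_O$ for each orbit,
and $\prod_O w_O^{A_O} = u^{\row(A)} v^{\col(A)}$, where $\row(A)$ and
$\col(A)$ are its vectors of row and column sums. These vectors are
invariant under $\sigma$ and $\tau$ respectively, so the monomial equals
$u^{\mu} v^{\nu}$ exactly when $\row(A) = \mu$ and $\col(A) = \nu$. The
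$n$ ones of a matrix in $Y^g$ fill $n/L$ orbits. Hence the two
coefficients are
\begin{equation}\label{eq:right}
|X^g| \quad \text{and} \quad \eta_L \, |Y^g|.
\end{equation}

Equating \eqref{eq:left} with \eqref{eq:right} proves both theorems, once
we check that $\eta_k \eta_{\ell} = \epsilon_n(\zeta,\xi)$ and
$\eta_k \eta_{\ell} \eta_L = \delta_n(\zeta,\xi)$. If $n$ is odd, all of
these numbers are $1$. If $n$ is even, then $\eta_d = (-1)^{n/d}$. The
number $\zeta^{n/2} = \pm 1$ equals $1$ exactly when $n/k$ is even, so
$\eta_k = \zeta^{n/2}$, and likewise $\eta_{\ell} = \xi^{n/2}$. This
gives the first equality. Since $n/L = \gcd(n/k, n/\ell)$, we have
$\eta_L = 1$ exactly when $\eta_k = \eta_{\ell} = 1$. So
$\eta_k \eta_{\ell} \eta_L$ is $-1$ if $\eta_k = \eta_{\ell} = -1$ and is
$1$ otherwise. The same is true of
$\delta_n(\zeta,\xi) =
\frac{1}{2}(1 + \eta_k + \eta_{\ell} - \eta_k \eta_{\ell})$.
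\end{proof}

\section{Earlier Proofs of Theorems \ref{thm:N} and \ref{thm:01}}

The proof in \cite[Section 2]{Rh} starts from a formula of Lascoux,
Leclerc, and Thibon for Hall-Littlewood functions at roots of unity
(\cite{LLT1}; see also \cite[Theorems 3.1, 3.2]{LLT2}). It continues with
commutation relations for plethystic operators, an expansion in ribbon
tableaux, the Stanton-White correspondence \cite{SW}, and RSK. The $0,1$
case needs a further lemma and a division into cases by parity.

A second argument, due to Reiner, is sketched up to modulus in
\cite[Section 3]{Rh}. It rests on the Garsia-Procesi formula \cite{GP}
for the graded character of the cohomology of a Springer fiber, and on a
module isomorphism of Morita and Nakajima \cite{MN}. Oh and Rhoades
\cite{OR} later gave a short proof of that isomorphism by orbit
harmonics, again relying on \cite{GP}. Section 2 uses none of the results
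named in these two paragraphs.

The closest antecedent of Lemma~\ref{lem:key} is the
Lascoux-Leclerc-Thibon formula, of which it is a dual form. To see this,
specialize $x$ as in Section 2 but leave $y$ alone. The first product in
\eqref{eq:Cauchy} becomes $\prod_{I,j} (1 - u_I^k y_j^k)^{-1}$, and by
Lemma~\ref{lem:key} the coefficient of $u^{\mu}$ gives
\begin{equation*}
\sum_{\lambda \vdash n} K_{\lambda,\mu}(\zeta) s_{\lambda}(y)
= \eta_k \prod_I h_{\mu_I}(y_1^k, y_2^k, \dots).
\end{equation*}
Here $I$ runs over the cycles of $\sigma$, the symbols $u_I$ and $\mu_I$
denote the common values of $u_i$ and $\mu_i$ on $I$, and $h_d$ is the
complete homogeneous symmetric function. This is their formula as quoted
in \cite[Theorem 2.2]{Rh}, so we recover it along the way. What this note
adds is the direct proof of the lemma from \eqref{eq:P}, and the
observation that specializing both sets of variables turns the Cauchy
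products into generating functions for fixed matrices.

The devices we use have precedents too. Killing terms of \eqref{eq:P} by
putting variables in geometric progression is the standard way to compute
the principal specialization \cite[III.2, Example 1]{Mac}. Vanishing on
progressions which close up into a cycle is an instance of the wheel
condition of Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}. Evaluating
Schur functions at variables twisted by roots of unity goes back to
Littlewood and Richardson (see \cite[Section 6]{Al}), and $x$ is a
regular eigenvector of $\sigma$ in the sense of Springer \cite{Sp}.
Finally, our treatment of the right-hand sides of \eqref{eq:Cauchy} is a
weighted form of the eigenvalue count by which Berget, Eu, and Reiner
\cite[Theorem 4]{BER} obtain a biCSP for matrices in which only the sum
of all entries is prescribed.

\begin{thebibliography}{99}

\bibitem{Al}
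S. Albion,
\emph{Character factorisations, $z$-asymmetric partitions and plethysm},
arXiv:2501.18520.

\bibitem{BRS}
H. Barcelo, V. Reiner, and D. Stanton,
\emph{Bimahonian distributions},
J. London Math. Soc. (2) \textbf{77} (2008), 627--646.

\bibitem{BER}
A. Berget, S.-P. Eu, and V. Reiner,
\emph{Constructions for cyclic sieving phenomena},
SIAM J. Discrete Math. \textbf{25} (2011), 1297--1314; arXiv:1004.0747.

\bibitem{FJMM}
B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin,
\emph{Symmetric polynomials vanishing on the shifted diagonals and
Macdonald polynomials},
Int. Math. Res. Not. (2003), 1015--1034; arXiv:math/0209042.

\bibitem{GP}
A. M. Garsia and C. Procesi,
\emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials},
Adv. Math. \textbf{94} (1992), 82--138.

\bibitem{LLT1}
A. Lascoux, B. Leclerc, and J.-Y. Thibon,
\emph{Green polynomials and Hall-Littlewood functions at roots of unity},
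European J. Combin. \textbf{15} (1994), 173--180.

\bibitem{LLT2}
A. Lascoux, B. Leclerc, and J.-Y. Thibon,
\emph{Ribbon tableaux, Hall-Littlewood functions, quantum affine algebras
and unipotent varieties},
J. Math. Phys. \textbf{38} (1997), 1041--1068; arXiv:q-alg/9512031.

\bibitem{LS}
A. Lascoux and M.-P. Sch\"utzenberger,
\emph{Sur une conjecture de H. O. Foulkes},
C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 323--324.

\bibitem{Mac}
I. G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MN}
H. Morita and T. Nakajima,
\emph{A formula of Lascoux-Leclerc-Thibon and representations of
symmetric groups},
J. Algebraic Combin. \textbf{24} (2006), 45--60.

\bibitem{OR}
J. Oh and B. Rhoades,
\emph{Cyclic sieving and orbit harmonics},
Math. Z. \textbf{300} (2022), 639--660; arXiv:2010.08074.

\bibitem{RSW}
V. Reiner, D. Stanton, and D. White,
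\emph{The cyclic sieving phenomenon},
J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

\bibitem{Rh}
B. Rhoades,
\emph{Hall-Littlewood polynomials and fixed point enumeration},
Discrete Math. \textbf{310} (2010), 869--876; arXiv:1005.2566.

\bibitem{Sp}
T. A. Springer,
\emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{SW}
D. Stanton and D. White,
\emph{A Schensted algorithm for rim hook tableaux},
J. Combin. Theory Ser. A \textbf{40} (1985), 211--247.

\end{thebibliography}

\end{document}
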